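\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\lstar}{\ell^\star}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\LL}{LL}
\DeclareMathOperator{\eff}{eff}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Wealth}{Wealth}

\title{Expected Rejection Times of Betting Tests:\\ Arbitrary Priors and Bounded Error at Every Level}
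\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A betting test for a bounded mean averages the wealth of fixed bets under a prior and rejects when the average reaches $1/\alpha$. Orabona (2026) found the leading term of its expected rejection time, uniformly over alternatives as $\alpha\to0$, for priors whose density has a finite logarithmic decay index. What happens for other priors, and beyond the leading term? We answer both questions with one deterministic quantity: the time at which the test would reject if every bet grew at its expected logarithmic rate. Apart from two degenerate cases, this is the leading term for every prior, outside an exceptional set of alternatives of vanishing density. The exceptional set is empty under a weak condition on the gaps of the prior, and it cannot be removed in general. For doubling priors, which include the Beta and Robbins-type priors, we determine the expected time up to a bounded number of nats, simultaneously for all alternatives and all $\alpha\leq1/2$. For small oracle bets, we also find the constant term. Finally, we give a formula for the worst-case efficiency of every prior and characterize the optimal priors without any regularity assumption.
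\end{abstract}

\section{Introduction}

Suppose we observe $X_1,X_2,\ldots\in[0,1]$ and doubt that their mean is $\mu_0$. Staking a fixed fraction $\beta$ of our capital on each payoff $X_i-\mu_0$, and averaging over $\beta$ with a prior $F$, gives
\[
\Wealth_n(\beta):=\prod_{i=1}^n(1+\beta(X_i-\mu_0)),\qquad
\Wealth_n^F:=\int\Wealth_n(\beta)\dd F(\beta)\,.
\]
The first time $\tau_\alpha^F$ at which $\Wealth_n^F\geq1/\alpha$ is a test of level $\alpha$~\citep{Ville39}. Every prior is valid, so we compare priors by how long they take to reject under an alternative $Q$.

Let $\ell_Q(\beta)$ be the expected log growth of the bet $\beta$, with maximizer $\beta_Q^\star$ and maximum $\lstar_Q$. Write $\LL(x):=\ln\max\{1,\ln(1/x)\}$. The main theorem of \citet[Theorem~2]{Orabona26} concerns priors with a density $f$ that is locally bounded below away from zero and the endpoints, and that satisfies $|\beta|f(\beta)=(\ln\frac1{|\beta|})^{-a_\pm+o(1)}$ as $\beta\to0^\pm$, with finite indices $a=(a_+,a_-)$. It states that
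\begin{equation}
\label{eq:known}
\lim_{\alpha\downarrow0}\ \sup_{Q}\ \E_Q\left|\frac{\tau_\alpha^F}{B_\alpha^a(Q)}-1\right|=0,
\qquad
B_\alpha^a(Q):=\frac{\ln(1/\alpha)+a_\pm\LL(|\beta_Q^\star|)}{\lstar_Q}\,,
\end{equation}
where the sign is that of $\beta_Q^\star$. Within this class, the optimal priors are those of index 1.

This result has three limitations. It gives no formula for Beta priors, grids, or irregular densities. It requires $\alpha\to0$. It also assigns the same time to all priors of index 1, and \citet{Orabona26} leaves open the problem of telling them apart. So, we ask \emph{whether one formula describes the rejection time of every prior, and how accurate it can be}.

Our formula is the solution $T=T_\alpha^F(Q)$ of
\begin{equation}
\label{eq:T}
\int e^{T\ell_Q(\beta)}\dd F(\beta)=\frac1\alpha\,.
\end{equation}
Theorem~\ref{thm:all} extends the uniform limit, with $T$ in place of $B_\alpha^a$, to all nondegenerate priors. If the prior has very large gaps, a small set of alternatives must be excluded. Proposition~\ref{prop:sharp} shows that no other deterministic formula avoids this exclusion.

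For the standard continuous priors, the formula is much more accurate. Theorem~\ref{thm:additive} gives
\[
\lstar_Q\,\E_Q[\tau_\alpha^F]=(1-p)\,\lstar_Q T+O(1)
\qquad\text{for all $Q$ and all $\alpha\leq1/2$},
\]
where $p\leq\alpha$ is a false-alarm probability of the test. Theorem~\ref{thm:constant} evaluates the constant term for small oracle bets. This separates the priors of index 1 and gives the exact cost of a hedging weight.

Finally, Theorem~\ref{thm:eff} expresses the worst-case efficiency of every prior through \eqref{eq:T}. As a consequence, Corollary~\ref{cor:iff} gives necessary and sufficient conditions for optimality, and for \eqref{eq:known} itself.

\section{Related work}

Mixture tests go back to \citet{Robbins70}, and their connection with the universal portfolios of \citet{Cover91} is developed by \citet{OrabonaJ24}.

\paragraph{Expected times of betting tests.}
\citet{WSJ26} and \citet{ARR26} obtain the limit $\ln(1/\alpha)/\lstar_Q$ at a fixed alternative, and the latter also give the order of the expected time near the null. \citet{DeepA26} prove a central limit theorem for a related test at a fixed alternative. Also at a fixed alternative, a recent preprint identifies the growth rate of a mixture with the essential supremum of its components' rates~\citep{Mix26}. The closest work is \citet{Orabona26}. From its proofs we take the change of measure for early rejection, the device of bounding $\Wealth_n^F-1$ to cancel the prior's singularity at zero, and the reduction of $L^1$ convergence to a lower-tail bound.

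\paragraph{Classical expansions.}
For exponential families with a smooth prior and a fixed alternative, higher-order expansions are due to \citet{PollakS75} and \citet{LaiS79}; see also \citet{FellourisT12}. The bracket in our Theorem~\ref{thm:constant} has the form of their expansion without its overshoot term. At a fixed level, the probability of no false alarm multiplies the leading term in the parametric results of \citet{Farrell64}, \citet{RobbinsS74}, and \citet{Lai77}. Approximating an exit time by the time at which the mean path meets the boundary is also classical, and \citet{Jennen85} gives second-order corrections for Brownian motion. Our bounds are uniform over the level and over a nonparametric class, which includes vanishing variances and oracle bets at the endpoints.

\section{Setting}

Fix $\mu_0\in(0,1)$, and let the observations be i.i.d.\ in $[0,1]$. The null class $\cP_0$ contains the laws with mean $\mu_0$, and $\cQ$ contains all the others. Set
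\[
\cB:=[-1/(1-\mu_0),1/\mu_0],\qquad M:=\max\{1/\mu_0,1/(1-\mu_0)\}\,.
\]
Every bet $\beta\in\cB$ satisfies $|\beta|\leq M$ and $0\leq1+\beta(X-\mu_0)\leq M$. A \emph{prior} is any Borel probability measure on $\cB$. We always take $0<\alpha\leq1/2$.

\paragraph{The oracle and break-even bets.}
For $Q\in\cQ$, the function $\ell_Q(\beta):=\E_Q[\ln(1+\beta(X-\mu_0))]$ is strictly concave and upper semicontinuous, with $0<\lstar_Q\leq\ln M$. The set $\{\ell_Q\geq0\}$ is an interval with one endpoint at zero. We call its other endpoint the \emph{break-even bet} $y_Q$. By \citet[Lemma~17 and the proof of Lemma~18]{Orabona26}, there is $P_Q^\star\in\cP_0$ such that
\begin{equation}
\label{eq:proj}
\frac{\mathrm dQ}{\mathrm dP_Q^\star}=1+\beta_Q^\star(X-\mu_0),\qquad
\KL(Q\|P_Q^\star)=\lstar_Q,\qquad
\E_Q[\ln^2(1+\beta_Q^\star(X-\mu_0))]\leq C_{\mu_0}\lstar_Q\,.
\end{equation}

\paragraph{The nominal time.}
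We define the \emph{nominal rejection time} by
\[
T_\alpha^F(Q):=\inf\Big\{t>0:\int e^{t\ell_Q(\beta)}\dd F(\beta)\geq1/\alpha\Big\}\,.
\]
It is finite exactly when $F(\{\ell_Q>0\})>0$, and it is then the unique solution of \eqref{eq:T}.

\section{Main results}
\label{sec:main}

We first treat arbitrary priors and then turn to higher-order accuracy. Complete proofs are in Appendix~\ref{sec:proofs}.

\subsection{Uniform rejection times for arbitrary priors}

\begin{definition}[Nondegenerate prior]
A prior is \emph{nondegenerate} if it charges $(0,x)$ and $(-x,0)$ for every $x>0$, and neither endpoint of $\cB$ is an isolated point of its support.
\end{definition}

The first requirement says that $T_\alpha^F(Q)$ is finite for every $Q$. To measure the prior's mass near a bet $x\neq0$, define
\[
I_\delta(x):=\{tx:1-\delta\leq t\leq1\},\qquad
m(x):=\int_{\{0<\beta/x\leq1\}}\frac\beta x\dd F(\beta)\,.
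\]

\begin{theorem}
\label{thm:all}
Let $F$ be a prior.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For every $Q\in\cQ$ and every $\alpha$, we have $\E_Q[\tau_\alpha^F]\leq\big(1+\frac{\ln M}{\ln(1/\alpha)}\big)T_\alpha^F(Q)$.
\item Let $F$ be nondegenerate and $\epsilon\in(0,1)$. For every sufficiently small $\alpha$, there is a set $\cE_\alpha\subset[-\epsilon,\epsilon]$ such that $\cE_\alpha\cap[-x,x]$ has Lebesgue measure at most $\epsilon x$ for every $x>0$, and
\[
\sup_{Q\in\cQ:\ y_Q\notin\cE_\alpha}\ \E_Q\left|\frac{\tau_\alpha^F}{T_\alpha^F(Q)}-1\right|\leq\epsilon\,.
\]
\item We can take $\cE_\alpha=\varnothing$ in (ii) if, for some $\delta\in(0,1)$,
\begin{equation}
\label{eq:gap}
\ln\frac1{F(I_\delta(x))}=o\left(\ln^2\frac1{m(3x)}\right)\qquad(x\to0)\,.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}[Proof sketch]
Tilting the prior by $e^{T\ell_Q}$ bounds the log wealth below by a random walk, which gives (i). For small bets, sampling noise acts as a small shift of $y_Q$. The nominal time is essentially monotone in $y_Q$, so only a few values of $y_Q$ can be sensitive to this shift. They form $\cE_\alpha$. Under \eqref{eq:gap}, H\"older's inequality shows that the noise is too small to cause early rejection at any $y_Q$.
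\end{proof}

For the priors in \eqref{eq:known} and for Beta priors, the two logarithms in \eqref{eq:gap} have the same order, so the condition holds. The same is true of geometric grids with atoms at $\pm2^{-k}$ and polynomially decaying weights.

One might hope for a uniform limit with no condition at all. This is false, even for optimal priors. We say that random times $\tau_k$ have \emph{no deterministic scale} if no numbers $t_k$ make $\tau_k/t_k\to1$ in probability.

\begin{proposition}
\label{prop:sharp}
In each of the following cases, there are $\alpha_k\to0$ and Bernoulli alternatives $Q_k$ under which $\tau_{\alpha_k}^F$ has no deterministic scale.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $F$ is any prior whose support has an endpoint of $\cB$ as an isolated point. Here, $|y_{Q_k}|\geq1$.
\item $F$ is a certain nondegenerate prior of efficiency 1 (see Section~\ref{sec:eff}) that satisfies \eqref{eq:gap} with $O$ in place of $o$. Here, also $\limsup_k\E_{Q_k}[\tau_{\alpha_k}^F]/T_{\alpha_k}^F(Q_k)<1$.
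\end{enumerate}
\end{proposition}

\subsection{Bounded error at every level}

To go beyond the leading term, we ask that neighboring intervals of bets have comparable mass. We weight the mass by $|\beta|$ to allow a singularity at zero.

\begin{definition}[Doubling prior]
A prior $F$ is \emph{doubling} if the measure $\mathrm d\nu(\beta):=|\beta|\dd F(\beta)$ is nonzero and there is $C_F$ such that $\nu([\beta-2r,\beta+2r])\leq C_F\,\nu([\beta-r,\beta+r])$ for all $\beta\in\cB$ and $r>0$.
\end{definition}

This allows power-law behavior at the endpoints and logarithmic factors at zero, and it is preserved by finite mixtures. Thus, it covers the Beta and Robbins-type priors of \citet[Corollary~7]{Orabona26}, as well as the combined prior of \citet[Remark~2]{OrabonaJ24}.

At a fixed level, a test can reject by chance long before the alternative becomes detectable. We account for this through the false-alarm probability
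\[
p_\alpha^F(Q):=\Pr_{P_Q^\star}\{\tau_\alpha^F\leq T_\alpha^F(Q)\}\leq\alpha\,.
\]

\begin{theorem}
\label{thm:additive}
Let $F$ be doubling. There is $C$, depending only on $F$ and $\mu_0$, such that for every $Q\in\cQ$ and every $0<\alpha\leq1/2$, with $T=T_\alpha^F(Q)$ and $p=p_\alpha^F(Q)$,
\[
\Big|\E_Q[\tau_\alpha^F]-(1-p)T\Big|\leq\frac C{\lstar_Q}
\qquad\text{and}\qquad
\left|\,\E_Q\Big|\frac{\tau_\alpha^F}T-1\Big|-p\,\right|\leq\frac C{\sqrt{\lstar_QT}}\,.
\]
\end{theorem}
\begin{proof}[Proof sketch]
With high probability, the test either rejects while $Q$ and $P_Q^\star$ are still indistinguishable, or rejects at a time of order $T$. The first case has probability close to $p$. In the second case, the oracle's log wealth at rejection is $\lstar_QT$, up to an error with exponential tails. Wald's identity converts this into the expected time.
\end{proof}

Since $\lstar_QT\geq\ln(1/\alpha)$, the uniform $L^1$ limit holds at the rate $1/\sqrt{\ln(1/\alpha)}$. This rate cannot be improved, as we note after the proof. The order of the first bound cannot be improved either: the proof of the next theorem shows that $\lstar_Q(\E_Q[\tau_\alpha^F]-(1-p)T)=-(1-p)/2+o(1)$ for small oracle bets.

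\begin{theorem}
\label{thm:constant}
Let $F$ be doubling. Suppose that it has a positive density $f$ in a neighborhood of zero, with $f(\beta')/f(\beta)\to1$ whenever $\beta\to0$ and $\beta'/\beta\to1$. Then, as $\beta_Q^\star\to0$, uniformly over $Q\in\cQ$ and $0<\alpha\leq1/2$,
\[
\lstar_Q\,\E_Q[\tau_\alpha^F]=\big(1-p_\alpha^F(Q)\big)\left[H+\frac12\ln\frac H{\pi e}\right]+o(1),
\qquad H:=\ln\frac1{\alpha\,|\beta_Q^\star|\,f(\beta_Q^\star)}\,.
\]
\end{theorem}

\subsection{Comparison with earlier expected-time bounds}

Write $L:=\LL(|\beta_Q^\star|)$. The index-1 priors $f_\eta$ of \citet[Corollary~7]{Orabona26} satisfy $|\beta|f_\eta(\beta)\sim C_\eta/(\ln\frac1{|\beta|}\,\LL(|\beta|)^{1+\eta})$. For any prior in Theorem~\ref{thm:constant} with this behavior,
\[
H=\ln\frac1\alpha+L+(1+\eta)\ln L+\ln\frac1{C_\eta}+o(1)\,.
\]
Equation~\eqref{eq:known} sees only the first two terms. The combined prior of \citet{OrabonaJ24}, with weight $w$ on its Beta component, has $\eta=1$ and $C_\eta=\frac12(1-w)\ln\ln(6.6e)$. When $\alpha L\to0$, the factor $1-p$ can be dropped in Theorem~\ref{thm:constant}. In that regime, the hedging weight therefore costs $(\ln\frac1{1-w}+o(1))/\lstar_Q$ observations.

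At a fixed level, \citet{ARR26} determine the order of the expected time near the null, and \citet{Orabona26} bounds its leading coefficient by 1 for priors of index 1. For the priors above, Theorem~\ref{thm:constant} gives the exact coefficient $1-p$. Along Bernoulli alternatives, $P_Q^\star=\mathrm{Ber}(\mu_0)$, and $p$ tends to the positive size of the test under that law. Hence, the factor $1-p$ cannot be omitted from Theorem~\ref{thm:additive} at any fixed $\alpha$.

\subsection{Worst-case efficiency}
\label{sec:eff}

For $a\in(0,\infty)^2$, define
\[
\eff_a(\tau^F):=\limsup_{\alpha\downarrow0}\ \sup_{Q\in\cQ}\ \frac{\E_Q[\tau_\alpha^F]}{B_\alpha^a(Q)}\,.
\]
For $a=(1,1)$, this is the efficiency $\eff(\tau^F)$ of \citet{Orabona26}, who shows that its best possible value over all valid tests is 1. The exceptional alternatives do not affect it.

\begin{theorem}
\label{thm:eff}
For every prior $F$ and every $a\in(0,\infty)^2$,
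\[
\eff_a(\tau^F)=\limsup_{\alpha\downarrow0}\ \sup_{Q\in\cQ}\ \frac{T_\alpha^F(Q)}{B_\alpha^a(Q)}\,.
\]
\end{theorem}

\begin{corollary}
\label{cor:iff}
Let $F$ be any prior, and set $\kappa_\delta(x):=\ln(1/F(I_\delta(x)))/\LL(|x|)$ for small $x\neq0$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\eff(\tau^F)=1$ if and only if $\supp F=\cB$ and $\limsup_{x\to0}\kappa_\delta(x)\leq1$ for every $\delta\in(0,1)$.
\item The limit \eqref{eq:known} holds if and only if $\supp F=\cB$ and $\lim_{x\to0^\pm}\kappa_\delta(x)=a_\pm$ for every $\delta\in(0,1)$.
\end{enumerate}
\end{corollary}

Part (ii) contains the theorem of \citet{Orabona26}. Part (i) shows that a grid with fixed geometric spacing is never optimal, although a purely atomic prior can be. For example, put mass proportional to $1/(k\ln^2k)$ at $\pm e^{-\sqrt k}$ for $k\geq2$, and average with any atomic prior of full support. The interval $I_\delta(x)$ contains order $\ln(1/|x|)$ of the first atoms, each with $k\sim\ln^2(1/|x|)$, so (i) applies.

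\section{Conclusion}

The nominal time \eqref{eq:T} determines the efficiency of every prior, and the leading rejection time of every nondegenerate prior outside a small exceptional set. For doubling priors, it determines the expected time up to a bounded number of nats at every level and alternative, once false alarms are accounted for.

Some questions remain. We have no matching lower bound on the exceptional set. We do not claim that doubling is necessary for a bounded error, although Proposition~\ref{prop:sharp} shows that some condition is. Finally, we identify the constant term only for small oracle bets, where the overshoot vanishes.

\appendix

\section{Proofs of Section~\ref{sec:main}}
\label{sec:proofs}

Replacing $(X,\mu_0,\beta)$ by $(1-X,1-\mu_0,-\beta)$ if necessary, we assume $b:=\beta_Q^\star>0$. We drop the indices $Q,F,\alpha$ and write
\[
Y:=X-\mu_0,\quad \Delta:=\E Y,\quad v:=\E Y^2,\quad A:=\ln\frac1\alpha,\quad \Lambda:=\lstar T,\quad
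S_n:=\sum_{i\leq n}Y_i,\quad g_n(\beta):=\ln\Wealth_n(\beta)\,.
\]
The function $g_n$ is concave, with $g_n(0)=0$ and $g_n(\beta)\leq\beta S_n$. Probabilities are under $Q$ unless stated otherwise. The positive constants $c,C$ may change between occurrences. They depend only on $\mu_0$, $F$, and explicitly fixed parameters.

\subsection{Preliminary lemmas}

Suppose $T<\infty$. Jensen's inequality and the concavity bound $\ell(tb)\geq t\lstar$ for $0\leq t\leq1$ give, for $s,\delta\in(0,1)$,
\begin{equation}
\label{eq:Tbounds}
\int e^{sT\ell}\dd F\leq\alpha^{-s},\qquad
A\leq\Lambda\leq\frac{A+\ln(1/F(I_\delta(b)))}{1-\delta}\,.
\end{equation}

The first lemma describes the shape of the growth curve.

\begin{lemma}
\label{lem:shape}
For every $Q$,
\[
\frac{vb^2}{2M^2}\leq\lstar\leq b\Delta\leq3M\lstar,\qquad c\lstar\leq\lstar-\ell(b/2)\leq\lstar/2\,.
\]
As $b\to0$, uniformly in $Q$, we have $\lstar\sim vb^2/2$ and $y\sim2b$. Moreover, $\ell(\beta)=\phi(\beta)\beta(y-\beta)$ on $[0,3b]$, where $\phi\sim v/2$ uniformly.
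\end{lemma}
\begin{proof}
On $[0,b)$ we have $\ell'\geq0$ and $\ell''\leq-v/M^2$, so $\ell'(\beta)\geq v(b-\beta)/M^2$. Integration gives the first inequality, and $\ln(1+z)\leq z$ gives the second. The third follows from $\ln(1+z)\geq z-z^2$ for $|z|\leq1/2$, because
\[
\lstar\geq\ell\Big(\frac b{2M}\Big)\geq\frac{b\Delta}{2M}-\frac{vb^2}{4M^2}\geq\frac{b\Delta}{2M}-\frac{\lstar}2\,.
\]
Since $\ell'(\beta)=\Delta-\beta\E[Y^2/(1+\beta Y)]$ and $1+3bY/4\geq1/4$, we have $\ell'(3b/4)\geq\max\{\Delta-3bv,bv/(4M^2)\}\geq c\Delta$. Thus, $\lstar-\ell(b/2)\geq(b/4)\ell'(3b/4)\geq c\lstar$. The upper bound follows from concavity.

For small $b$, we have $\ell'(b)=0$ and $\ell''=-v(1+O(b))$ on $[0,3b]$. Taylor's theorem at $b$ gives the claims on $\lstar$ and $y$. The last claim is the error formula for linear interpolation at the zeros $0$ and $y$.
\end{proof}

By \eqref{eq:proj}, the likelihood ratio of $n$ observations has second moment $(1+b\Delta)^n$ under $P^\star$. So, for every event $E$ determined by these observations, Cauchy--Schwarz gives
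\begin{equation}
\label{eq:change}
\Pr_Q\{E\}\leq\big(\Pr_{P^\star}\{E\}\,e^{3Mn\lstar}\big)^{1/2}\,.
\end{equation}

Next, we control the sampling noise. Fix $\beta_1\in[1,1/\mu_0)$, with $\beta_1=1$ unless stated otherwise, and define
\[
\zeta_n:=\max_{k\leq n}\ \sup_{0\leq\beta\leq\beta_1}|g_k'(\beta)-k\ell'(\beta)|,\qquad n_1:=\frac A{6M\lstar}\,.
\]
Then $g_n(\beta)\leq n\ell(\beta)+\beta\zeta_n$ on $[0,\beta_1]$. Let $\cG$ be the event that $\tau>n_1$ and that $b\zeta_n\leq(n\lstar)^{2/3}$ for all $n>n_1$.

\begin{lemma}
\label{lem:noise}
We have $\E[(b\zeta_n)^2]\leq Cn\lstar$ and $\Pr\{\cG^c\}\leq CA^{-1/3}$. For large $A$, the following hold on $\cG$ for all $n>n_1$: we have $0<bS_n\leq Cn\lstar$ and $g_n(\beta)\leq0$ for $\beta\leq0$, and if $b$ is small, also $g_n(\beta)\leq0$ for $\beta\geq3b$.
\end{lemma}
\begin{proof}
We have $\zeta_n\leq\max_{k\leq n}|S_k-k\Delta|+\int_0^{\beta_1}\max_{k\leq n}|g_k''(\beta)-k\ell''(\beta)|\dd\beta$. These centered random walks have increments of variance at most $Cv$. The inequalities of Doob and Minkowski give $\E\zeta_n^2\leq Cnv$, and Lemma~\ref{lem:shape} gives the first claim.

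By \eqref{eq:change}, $\Pr\{\tau\leq n_1\}\leq\alpha^{1/4}$. By Markov's inequality, the bound on $\zeta_n$ fails for some $n\in(2^jn_1,2^{j+1}n_1]$ with probability at most $C(2^jA)^{-1/3}$. Summing over $j\geq0$ gives the second claim.

On $\cG$, we have $|bS_n-nb\Delta|\leq(n\lstar)^{2/3}<n\lstar$, which gives the bounds on $S_n$ and on negative bets. For small $b$, Lemma~\ref{lem:shape} gives $\ell(3b)\leq-2\lstar$. Hence, $g_n(3b)\leq-2n\lstar+3(n\lstar)^{2/3}<0$, and concavity covers the larger bets.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}

We begin with part (i). Assume $T<\infty$, and let $\mathrm d\Pi:=\alpha e^{T\ell}\dd F$ be the tilted prior from the Gibbs variational principle. The variables $Z_i:=\int\ln(1+\beta Y_i)\dd\Pi(\beta)$ are i.i.d.\ and at most $\ln M$, with finite mean $\bar\ell:=\int\ell\dd\Pi$. Jensen's inequality gives
\[
\alpha\Wealth_n^F\geq\int e^{g_n-T\ell}\dd\Pi\geq\exp\Big(\sum_{i\leq n}Z_i-T\bar\ell\Big)\,.
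\]
At $n=0$, this shows that $T\bar\ell\geq A$. It also shows that $\tau$ is at most the first time $\sigma$ at which the sum reaches $T\bar\ell$. Wald's identity at $\sigma\wedge n$, followed by $n\to\infty$, gives $\bar\ell\,\E\sigma\leq T\bar\ell+\ln M$. This proves (i).

Since $|x-1|=x-1+2(1-x)_+$, it follows that, for $s\in(0,1)$,
\begin{equation}
\label{eq:L1}
\E|\tau/T-1|\leq\frac{\ln M}A+2(1-s)+2\Pr\{\tau\leq sT\}\,.
\end{equation}
The next three lemmas bound the last probability. Set $\gamma:=\max_{\supp F}\ell$.

\begin{lemma}[Oracle bets away from zero]
\label{lem:large}
Fix any prior, $b_0>0$, and $\delta\in(0,1)$. If $b\geq b_0$ and $\gamma>2\delta\lstar$, then $T\leq(A+C)/(\gamma-2\delta\lstar)$. If the prior is nondegenerate, then $\sup_{b\geq b_0}\E|\tau/T-1|\to0$ as $\alpha\to0$.
\end{lemma}
\begin{proof}
If $1/\mu_0$ is a limit point of the support, choose $\beta_1\geq(1-\delta)/\mu_0$ in the support. Otherwise, choose $\beta_1$ so that the support misses $(\beta_1,1/\mu_0)$.

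If $\gamma$ is attained at an isolated endpoint, that atom gives the first claim. If not, concavity provides a support point in $(0,\beta_1]$ at which $\ell\geq(1-\delta)\gamma$. On a fixed neighborhood of $[0,\beta_1]$, we have $|\ell'|\leq\Delta+Cv\leq C\lstar$, because $b\geq b_0$. So, $\ell\geq\gamma-2\delta\lstar$ on an interval of fixed radius around that point. The mass of such intervals is bounded below by compactness of the support. This proves the first claim.

A nondegenerate prior has a support point $\beta_0\in(0,b_0)$, so $\gamma\geq(\beta_0/M)\lstar$. On $\cG$, for large $A$ and $n>n_1$, every support point $\beta\leq\beta_1$ therefore satisfies $g_n(\beta)\leq n\gamma+M\zeta_n\leq(1+\delta)n\gamma$. Larger support points exist only in the first choice of $\beta_1$, and they satisfy $g_n(\beta)\leq(\beta/\beta_1)g_n(\beta_1)$. Hence, $\tau\geq\frac{1-\delta}{1+\delta}A/\gamma$ on $\cG$. Since $\delta$ is arbitrary, the first claim and \eqref{eq:L1} give the second.
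\end{proof}

The construction of the exceptional set is modeled on Borel's growth lemma for monotone functions~\citep[Chapter~2]{Hayman64}.

\begin{lemma}[Most small oracle bets]
\label{lem:most}
Suppose $F$ charges $(0,x)$ for every $x>0$, and fix $\epsilon\in(0,1)$. There is $b_0>0$ with the following property. For small $\alpha$, there is a set $\cE\subset(0,\epsilon]$, with $\cE\cap(0,x]$ of measure at most $\epsilon x/2$ for every $x>0$, such that $\E|\tau/T-1|\leq\epsilon$ whenever $b\leq b_0$ and $y\notin\cE$.
\end{lemma}
\begin{proof}
Fix $\delta\in(0,1)$. For $j\in\mathbb Z$ and $x\geq0$, define
\[
\lambda_j:=(1+\delta)^j,\qquad
\Psi_j(x):=\int e^{\lambda_j[\beta(x-\beta)]_+}\dd F(\beta),\qquad
y_j:=\sup\{x:\Psi_j(x)<1/\alpha\}\,.
\]
Since $\Psi_j$ is continuous and nondecreasing, $\Psi_j(x)<1/\alpha$ exactly when $x<y_j$. Let $\cE$ consist of the $x\in(0,\epsilon]$ such that, for some $j$,
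\[
\lambda_jx^2\geq\frac A{12M}\qquad\text{and}\qquad x<y_j\leq x+6(x/\lambda_j)^{1/3}\,.
\]
Summing a geometric series bounds the measure of $\cE\cap(0,x]$ by
\[
\sum_{j:\ \lambda_jx^2\geq A/(12M)}6x(\lambda_jx^2)^{-1/3}\leq CxA^{-1/3},
\]
which is at most $\epsilon x/2$ for large $A$.

By Lemma~\ref{lem:shape}, we can choose $b_0$ so that $y\leq3b\leq\epsilon$, $\lstar\leq vb^2$, and $(1+\delta)^{-1}\leq2\phi/v\leq1+\delta$. Work on $\cG$, and let $n_1<n\leq(1+\delta)^{-4}T$. Take the least $j$ with $\lambda_j\geq(1+\delta)nv/2$, so that $\lambda_j\leq(1+\delta)^2nv/2\leq2nv$. Put $y':=y+4\zeta_n/(nv)$. For $\beta\in[0,3b]$,
\[
g_n(\beta)\leq n\phi(\beta)\beta(y-\beta)+\beta\zeta_n\leq n\phi(\beta)\beta(y'-\beta)\leq\lambda_j[\beta(y'-\beta)]_+\,.
\]
All other bets have $g_n\leq0$, so $\Wealth_n^F\leq\Psi_j(y')$.

On $[0,y]$, we have $\lambda_j\beta(y-\beta)\leq(1+\delta)^3n\ell(\beta)\leq T\ell(\beta)/(1+\delta)$. By \eqref{eq:Tbounds}, $\Psi_j(y)\leq1+\alpha^{-1/(1+\delta)}<1/\alpha$ for small $\alpha$. Thus, $y<y_j$. Also,
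\[
\lambda_jy^2\geq\frac{n\lstar}2\geq\frac A{12M},\qquad
y'-y\leq\frac{4(nvb^2)^{2/3}}{bnv}=4\Big(\frac b{nv}\Big)^{1/3}\leq6\Big(\frac y{\lambda_j}\Big)^{1/3}\,.
\]
If $y\notin\cE$, these facts force $y'<y_j$, so there is no rejection at time $n$. Hence, $\Pr\{\tau\leq(1+\delta)^{-4}T\}\leq CA^{-1/3}$. Choose $\delta$ small in terms of $\epsilon$ and apply \eqref{eq:L1}.
\end{proof}

\begin{lemma}[All small oracle bets]
\label{lem:tail}
Let $T<\infty$ and $K:=A+\ln(1/m(3b))$. For small $b$, large $A$, and all $s\in(0,1)$,
\[
\Pr\{\tau\leq sT\}\leq CA^{-1/3}+\frac{Cs\Lambda}{[(1-s)K-\ln(C\Lambda)]_+^2}
\qquad\text{and}\qquad K\leq\Lambda+\ln(C\Lambda)\,.
\]
\end{lemma}
\begin{proof}
Let $\mathrm d\rho:=(\beta/(3b))\dd F$ on $(0,3b]$. This measure has mass $m(3b)$, and $\int e^{T\ell_+}\dd\rho\leq2/\alpha$. On $\cG$, for $n_1<n\leq sT$, use $e^u-1\leq u_+e^u$ and then H\"older's inequality to obtain
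\[
\Wealth_n^F-1\leq3bS_n\,e^{3b\zeta_n}\int e^{sT\ell_+}\dd\rho\leq C\Lambda\,e^{3b\zeta_n}(2/\alpha)^sm(3b)^{1-s}\,.
\]
Rejection requires the left side to be at least $1/(2\alpha)$, and hence $3b\zeta_{\lfloor sT\rfloor}\geq(1-s)K-\ln(C\Lambda)$. Markov's inequality and Lemma~\ref{lem:noise} give the first claim. The second follows in the same way from $1/\alpha-1=\int(e^{T\ell}-1)\dd F\leq3bT\Delta\,e^\Lambda m(3b)$.
\end{proof}

Lemmas~\ref{lem:large} and~\ref{lem:most}, applied on both sides of zero, prove part (ii). For (iii), Lemma~\ref{lem:large} leaves only sequences with $\alpha\to0$ and $b\to0$. Along them, $K\to\infty$, and \eqref{eq:gap} and \eqref{eq:Tbounds} give $\Lambda=o(K^2)$. Lemma~\ref{lem:tail} and \eqref{eq:L1} complete the proof.\qed

\subsection{Proof of Theorem~\ref{thm:additive}}

Iterating the doubling inequality gives $d\geq1$ such that $\nu(I')\leq C(|I'|/|I|)^d\nu(I)$ for closed intervals $I\subset I'$ of positive length with $I\subset\cB$. In particular, $F$ has full support and $T<\infty$. If $\Lambda$ is bounded by a constant, both claims follow from Theorem~\ref{thm:all}(i). So, we assume that $\Lambda$ is large.

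With $q:=F([b/2,b])$, doubling and \eqref{eq:Tbounds} give
\begin{equation}
\label{eq:q}
\nu([-x,x])\leq C(x/b)^dbq\quad(x\geq b),\qquad F([b/4,b/2])\geq cq,\qquad q\geq cb^d,\qquad\alpha q\leq e^{-\Lambda/2}\,.
\end{equation}
Set $n_0:=\lfloor\Lambda^{-4}/\lstar\rfloor$ and $N:=\lceil16T\rceil$.

\paragraph{Early rejection.}
We first show that
\begin{equation}
\label{eq:middle}
\Pr_{P^\star}\{n_0<\tau\leq T\}\leq e^{-c\Lambda}\,.
\end{equation}
If $A\geq\Lambda/4$, this follows from validity. Otherwise, \eqref{eq:q} gives $b\leq e^{-c\Lambda}$. Lemma~\ref{lem:shape} then gives $Tv\leq C\Lambda/b^2$ and $n_0v\geq c\Lambda^{-4}b^{-2}\geq\Lambda$. Under $P^\star$, the payoff $Y$ has mean zero and second moment in $[v/2,2v]$. By Bernstein's maximal inequality, outside an event of $P^\star$-probability $e^{-c\Lambda}$,
\[
\max_{n\leq T}|S_n|\leq\Lambda/b\qquad\text{and}\qquad\sum_{i\leq n_0}Y_i^2\geq n_0v/4\,.
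\]
Use $\ln(1+z)\leq z-z^2/(2M^2)$ for $0\leq1+z\leq M$. For $n_0<n\leq T$, it gives $g_n(\beta)\leq|\beta|\Lambda/b-\beta^2n_0v/(8M^2)$, which is negative for $|\beta|\geq x:=C\Lambda^5b$. Therefore,
\[
\Wealth_n^F-1\leq\frac\Lambda b\int_{[-x,x]}\Wealth_n(\beta)\dd\nu(\beta)\,.
\]
The right side is a nonnegative $P^\star$-martingale with initial value at most $C\Lambda^{5d+1}q$. By Ville's inequality, it reaches $1/(2\alpha)$ with probability at most $C\Lambda^{5d+1}\alpha q\leq e^{-\Lambda/4}$. This proves \eqref{eq:middle}.

The laws of the first $n_0$ observations under $Q$ and $P^\star$ have divergence at most $\Lambda^{-4}$. Pinsker's inequality, \eqref{eq:change}, and \eqref{eq:middle} now give, for a small constant $\theta\in(0,1)$,
\begin{equation}
\label{eq:early}
\Pr\{\tau\leq n_0\}=p+O(\Lambda^{-2}),\qquad\Pr\{n_0<\tau\leq\theta T\}\leq e^{-c\Lambda}\,.
\end{equation}

\paragraph{A window around the oracle bet.}
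Let $U:=Y/(1+bY)$. For $b+u\in\cB$, define
\[
G_n(u):=g_n(b+u)-g_n(b)=\sum_{i\leq n}\ln(1+uU_i),\qquad D(u):=\lstar-\ell(b+u)\,.
\]
By \eqref{eq:proj}, $U$ is integrable and $\E[1+uU]\leq1$ for these $u$. Near the endpoints, $U$ need not be bounded, so we measure distance from $b$ by
\[
\omega(u):=|u\,\E U|+\E\min\{|uU|,(uU)^2\}\,.
\]
This function is even and continuous, and $\omega(ku)\geq k\omega(u)$ for $k\geq1$. We use the elementary bounds
\[
1-\sqrt{1+z}\geq-\frac z2+\frac{\min\{|z|,z^2\}}{12}\quad(z\geq-1),\qquad
\frac1{1+z}\leq1-z+2\min\{|z|,z^2\}\quad(z\geq-\tfrac12)\,.
\]
Since $bU<1$, they give
\begin{equation}
\label{eq:moments}
\E\sqrt{1+uU}\leq e^{-\omega(u)/12}\quad(b+u\in\cB),\qquad
\E\frac1{1-uU}\leq e^{2\omega(u)}\quad(0\leq u\leq b/2)\,.
\end{equation}
By Jensen's inequality, $D(u)\geq\omega(u)/6$ and $D(-u)\leq2\omega(u)$ on the respective ranges. So, $c\Lambda\leq T\omega(b/2)\leq3\Lambda$ by Lemma~\ref{lem:shape}. The number $r>0$ with $T\omega(r)=1$ therefore satisfies $cb/\Lambda\leq r\leq b/2$.

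Let $J:=[b-r,b]$, and let $F'$ be the restriction of $F$ to $[b/2,1/\mu_0]$. Since $F'\leq2\nu/b$, doubling gives, for $k\geq1$,
\begin{equation}
\label{eq:window}
q\leq C\Lambda^dF(J),\qquad F'([b-kr,b+kr])\leq Ck^dF(J),\qquad\int e^{-|\beta-b|/(kr)}\dd F'\leq Ck^dF(J)\,.
\end{equation}
The last bound follows from the second by summing over shells. Define
\[
\bar R:=\int e^{-TD(\beta-b)}\dd F'(\beta),\qquad R_n:=\int e^{G_n(\beta-b)}\dd F'(\beta),\qquad
\Xi:=\max_{\theta T\leq n\leq N}\Big|\ln\frac{R_n}{F(J)}\Big|\,.
\]
We have $TD(u)\leq2$ on $[-r,0]$ and $TD(u)\geq|u|/(6r)$ for $|u|\geq r$. Thus, $cF(J)\leq\bar R\leq CF(J)$.

We bound $\Xi$ by an argument familiar from posterior contraction~\citep{GGV00}. For $k\geq1$, each of the following fails with probability at most $Ce^{-ck}$, by Ville's inequality.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $G_n(-r)\geq-k$ for all $n\leq N$. Use the supermartingale $e^{-G_n(-r)-2n/T}$ from \eqref{eq:moments}.
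\item $G_n(u)\leq-1$ for all $n\geq\theta T$ and each $u\in\{-kr,kr\}$ with $b+u\in\cB$. Use the supermartingale $e^{G_n(u)/2+n\omega(u)/12}$ and $T\omega(u)\geq k$.
\item $\int_{|\beta-b|\leq kr}e^{G_n(\beta-b)}\dd F'\leq Ce^kk^dF(J)$ for all $n$. This integral is itself a supermartingale.
\end{enumerate}
By concavity, (a) gives $G_n\geq-k$ on $[-r,0]$, and (b) gives $G_n(u)\leq-|u|/(kr)$ for $|u|\geq kr$. With (c) and \eqref{eq:window}, we obtain $e^{-k}\leq R_n/F(J)\leq Ck^de^k$. Hence,
\begin{equation}
\label{eq:Xi}
\Pr\{\Xi>k\}\leq Ce^{-ck}\qquad(k\geq1)\,.
\end{equation}

\paragraph{Bets below $b/2$.}
Let $G$ be $T\ell$ or $g_n$, and suppose that $G(b/2)\leq G(b)$. Then $G$ is nondecreasing up to $b/2$. Negative bets have $G\leq0$, and bets below $-b$ have $G\leq-bG'(0)\leq-G(b)$. On $(0,b/2)$, we have $e^{G(\beta)}\leq1+\beta G'(0)e^{G(b/2)}$. By \eqref{eq:q} and \eqref{eq:window},
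\begin{equation}
\label{eq:split}
\int_{\beta<b/2}e^G\dd F\leq\min\big\{1,F((-b,b))+e^{-G(b)}\big\}+C\Lambda^dF(J)\,bG'(0)\,e^{G(b/2)}\,.
\end{equation}
For $G=T\ell$, Lemma~\ref{lem:shape} bounds the last term by $e^{-c\Lambda}e^\Lambda\bar R$. The remaining bets contribute exactly $e^\Lambda\bar R$ to \eqref{eq:T}. Since $1/\alpha\geq2$, we conclude that
\begin{equation}
\label{eq:Lambda}
\Lambda=A+\ln(1/F(J))+O(1)\,.
\end{equation}

\paragraph{Late rejection.}
If $g_n(b/2)\geq4\Lambda$, concavity gives $g_n\geq2\Lambda$ on $[b/4,b/2]$. Then $\tau\leq n$, by \eqref{eq:q} and \eqref{eq:Lambda}. The increments of $g_n(b/2)$ lie in $[-\ln2,\ln M]$, with mean at least $\lstar/2$ and second moment at most $vb^2\leq C\lstar$. Bernstein's inequality gives $\Pr\{\tau>n\}\leq e^{-cn\lstar}$ for $n\geq N$. Consequently,
\begin{equation}
\label{eq:late}
\Pr\{\tau>N\}+\lstar\E(\tau-N)_+\leq Ce^{-c\Lambda}\,.
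\end{equation}

\paragraph{Conclusion.}
Let $\cH$ be the event that $\theta T<\tau\leq N$, that $\Xi\leq\sqrt\Lambda$, and that
\[
G_n(-b/2)\leq-c\Lambda\quad\text{and}\quad b|S_n|\leq\Lambda^3\qquad(\theta T\leq n\leq N)\,.
\]
For small $c$, the first displayed bound fails with probability at most $e^{-c\Lambda}$, by the supermartingale in (b) with $u=-b/2$. The second fails with probability at most $C\Lambda^{-4}$, because $\E\max_{n\leq N}(bS_n)^2\leq C\Lambda^2$. So, by \eqref{eq:early}, \eqref{eq:Xi}, and \eqref{eq:late}, the disjoint events $\{\tau\leq n_0\}$ and $\cH$ cover all but probability $C\Lambda^{-4}$. In particular, $\Pr\{\cH\}=1-p+O(\Lambda^{-2})$.

On $\cH$, apply \eqref{eq:split} with $G=g_\tau$. Its last term is at most $e^{-c\Lambda}e^{g_\tau(b)}R_\tau$, and the remaining bets contribute $e^{g_\tau(b)}R_\tau$ to the wealth. Since $2\leq1/\alpha\leq\Wealth_\tau^F\leq M/\alpha$, we have $c\leq\alpha e^{g_\tau(b)}R_\tau\leq M$. With \eqref{eq:Lambda}, this gives
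\begin{equation}
\label{eq:oracle}
|g_\tau(b)-\Lambda|\leq C+\Xi\qquad\text{on }\cH\,.
\end{equation}

Wald's identity states that $\lstar\E[\tau\wedge N]=\E[g_{\tau\wedge N}(b)]$. By \eqref{eq:proj} and Doob's inequality, $\E\max_{k\leq n}(g_k(b)-k\lstar)^2\leq Cn\lstar$. Hence, $\{\tau\leq n_0\}$ contributes $O(\Lambda^{-2})$ to the right side of Wald's identity. By Cauchy--Schwarz, the event of probability $C\Lambda^{-4}$ contributes $O(\Lambda^{-1})$. Using \eqref{eq:late}, we obtain
\begin{equation}
\label{eq:wald}
\lstar\E\tau=(1-p)\Lambda+\E[(g_\tau(b)-\Lambda)\mathbf 1_{\cH}]+O(\Lambda^{-1})\,.
\end{equation}
The first claim follows from \eqref{eq:Xi} and \eqref{eq:oracle}.

For the second claim, on $\cH$ we have $|\lstar\tau-\Lambda|\leq\max_{n\leq N}|g_n(b)-n\lstar|+C+\Xi$. So, $\cH$ contributes $O(\Lambda^{-1/2})$ to $\E|\tau/T-1|$. The event $\{\tau\leq n_0\}$ contributes $p+O(\Lambda^{-2})$, and the rest contributes $O(\Lambda^{-4})$ by \eqref{eq:late}.\qed

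\medskip
To see that the rate is optimal, fix $Q$ such that $\sigma^2:=\mathrm{Var}(\ln(1+bY))>0$, and let $\alpha\to0$. Equation~\eqref{eq:oracle} and the theorem of \citet{Anscombe52} show that $\sqrt\Lambda(\tau/T-1)$ converges in law to $\mathcal N(0,\sigma^2/\lstar)$.

\subsection{Proof of Theorem~\ref{thm:constant}}

We keep the preceding notation and consider any sequence of pairs $(\alpha,Q)$ with $b\to0$. Since $1\leq1/\alpha-1\leq e^\Lambda F((0,3b])$, we have $\Lambda\to\infty$. The oracle bet is interior, so $\E U=0$. Also, $|U|\leq2$ and $\E U^2\sim v$. Thus,
\[
Tr^2\,\E U^2=1,\qquad r/b\sim(2\Lambda)^{-1/2},\qquad F(J)\sim rf(b)\,.
\]
Let $Z:=r\sum_{n_0<i\leq T}U_i$. It is independent of $\{\tau>n_0\}$, its fourth moment is bounded, and $\E Z^2\to1$.

Consider the times with $|n/T-1|\leq\Lambda^{-1/4}$. Uniformly over them, Kolmogorov's inequality gives $r\sum_{i\leq n}U_i=Z+o_\Pr(1)$ and $r^2\sum_{i\leq n}U_i^2=1+o_\Pr(1)$. Taylor's theorem then gives, uniformly for $z$ in compact sets,
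\[
G_n(rz)=zZ-z^2/2+o_\Pr(1),\qquad TD(rz)=z^2/2+o(1)\,.
\]
Moreover, $f(b+rz)/f(b)\to1$ uniformly on these sets. Fix an integer $k\geq8$. On $\{|Z|\leq k/4\}$, apart from an event of vanishing probability, we have $G_n(\pm kr)\leq-k$, and hence $G_n(rz)\leq-|z|$ for $|z|\geq k$. By \eqref{eq:window}, these bets contribute at most $CF(J)\sum_{j\geq k}j^de^{-j}$ to $R_n$. The same argument applies to $\bar R$. Letting $k\to\infty$ after the limit along the sequence, we obtain, uniformly over these times,
\begin{equation}
\label{eq:laplace}
\bar R\sim\sqrt{2\pi}\,rf(b)\sim bf(b)\sqrt{\pi/\Lambda},\qquad R_n=\bar R\,e^{Z^2/2}(1+o_\Pr(1))\,.
\end{equation}

Since $F((-b,b))\to0$, the minimum in \eqref{eq:split} tends to zero for $G=T\ell$. By \eqref{eq:oracle}, it also does for $G=g_\tau$ on $\cH$. Therefore, $\alpha e^\Lambda\bar R\to1$, and on $\cH$,
\[
\alpha e^{g_{\tau-1}(b)}R_{\tau-1}<1,\qquad\alpha e^{g_\tau(b)}R_\tau\geq1-o(1),\qquad|g_\tau(b)-g_{\tau-1}(b)|\leq2b\,.
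\]
We showed that $\E[|\tau/T-1|\mathbf 1_{\cH}]=O(\Lambda^{-1/2})$. So, on $\cH$, \eqref{eq:laplace} applies at $\tau-1$ and $\tau$ outside an event of vanishing probability. It follows that $(g_\tau(b)-\Lambda+Z^2/2)\mathbf 1_{\cH}\to0$ in probability. This variable is bounded in $L^2$ by \eqref{eq:Xi} and \eqref{eq:oracle}, so
\[
\E[(g_\tau(b)-\Lambda)\mathbf 1_{\cH}]=-\tfrac12\E[Z^2\mathbf 1\{\tau>n_0\}]+o(1)=-\tfrac12(1-p)+o(1)\,.
\]
By \eqref{eq:wald}, $\lstar\E\tau=(1-p)(\Lambda-\frac12)+o(1)$. Finally, $\alpha e^\Lambda\bar R\to1$ and \eqref{eq:laplace} give $\Lambda=H+\frac12\ln(\Lambda/\pi)+o(1)$. Thus, $\Lambda\sim H$, and we may replace $\Lambda$ by $H$ inside the logarithm.\qed

\subsection{Proofs of Theorem~\ref{thm:eff} and Corollary~\ref{cor:iff}}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
Call the two sides $\Gamma$ and $\Gamma'$. Theorem~\ref{thm:all}(i) gives $\Gamma\leq\Gamma'$, so assume $\Gamma<\infty$.

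First, fix $Q$ and $\delta>0$. By monotone convergence and compactness, the support is covered by finitely many intervals $I$ with $\E\sup_{\beta\in I}\ln(1+\beta Y)\leq\gamma_++\delta$. The strong law then gives $\limsup_nn^{-1}\ln\Wealth_n^F\leq\gamma_+$ almost surely, and so $\liminf_{\alpha\to0}\tau/A\geq1/\gamma_+$. As in \citet[Proposition~10]{Orabona26}, Fatou's lemma yields
\begin{equation}
\label{eq:gamma}
\gamma\geq\lstar/\Gamma\qquad\text{for every }Q\in\cQ\,.
\end{equation}
In particular, $\Gamma\geq1$, and $F$ charges $(0,x)$ and $(-x,0)$ for every $x>0$.

Now, take a sequence $(\alpha,Q')$ along which the ratio on the right side tends to $\Gamma'$, and mark its quantities with primes. If $b'$ stays away from zero along a subsequence, Lemma~\ref{lem:large} and \eqref{eq:gamma} give $\Gamma'\leq(1/\Gamma-2\delta)^{-1}$ for every small $\delta$, as required.

Otherwise, $b'\to0$. Fix $\epsilon\in(0,1)$, and use Lemma~\ref{lem:most} to choose $y\in[(1-\epsilon)y',y']\setminus\cE$. Some Bernoulli law $Q$ has break-even bet $y$, since the growth of this bet is negative under $\mathrm{Ber}(\mu_0)$ and positive under $\mathrm{Ber}(1)$. By Lemma~\ref{lem:shape}, $(\ell_Q)_+/v\leq(1+o(1))(\ell_{Q'})_+/v'$ on $\cB$. Hence,
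\[
\frac1\alpha\leq1+\int\exp\big((1+o(1))(vT/v')\,\ell_{Q'}\big)\dd F\,.
\]
By \eqref{eq:Tbounds}, this forces $vT\geq(1-o(1))v'T'$. Since $\lstar\sim vy^2/8$, we obtain $\Lambda\geq(1-\epsilon)^2(1-o(1))\Lambda'$. Also, $\LL(b)\sim\LL(b')$ and $\E\tau\geq(1-\epsilon)T$. Thus, $\Gamma\geq(1-\epsilon)^3\Gamma'$, and we let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
We first show that $\eff_a(\tau^F)\leq1$ if and only if $\supp F=\cB$ and $\limsup_{x\to0^\pm}\kappa_\delta(x)\leq a_\pm$ for every $\delta$. This contains (i).

Full support bounds $F(I_\delta(x))$ below for $x$ away from zero, so sufficiency follows from \eqref{eq:Tbounds} and Theorem~\ref{thm:eff}. For necessity, \eqref{eq:gamma} puts every oracle bet in the support, and every nonzero bet is the oracle bet of a Bernoulli law. Next, suppose that $\kappa_\delta(x)\geq a'>a_+$ along a sequence $x\downarrow0$. Take Bernoulli alternatives with $b=(1-\delta/2)x$. Set $L:=\LL(x)$ and $A:=tL$, where the constant $t$ satisfies $t/(1-\delta^2/8)\geq t+a'$. By Lemma~\ref{lem:shape} and concavity, $\ell\leq(1-\delta^2/8)\lstar$ outside $I_\delta(x)$. So,
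\[
e^A\leq e^{\Lambda-a'L}+e^{(1-\delta^2/8)\Lambda},
\]
which gives $\Lambda\geq(t+a')L-O(1)$. Theorem~\ref{thm:eff} then gives $\eff_a(\tau^F)\geq(t+a')/(t+a_+)>1$.

Suppose now that \eqref{eq:known} holds. The preceding argument gives full support and the upper limits. If $\kappa_\delta(x)\leq a'<a_+$ along a sequence, choose $\delta'$ with $a'<(1-\delta')a_+$. A bounded number of intervals $I_{\delta'}(x')$, with $x'\in I_\delta(x)$, cover $I_\delta(x)$. One of them has mass at least $ce^{-a'L}$. Take $b=x'$ and $A=\sqrt L$. Then \eqref{eq:Tbounds} and Theorem~\ref{thm:all}(i) give $\limsup\E\tau/B_\alpha^a<1$, a contradiction.

Conversely, assume the conditions in (ii). Then $F$ is nondegenerate, and
\[
m(3x)\leq\sum_{j\geq0}2^{-j}F(I_{1/2}(3x2^{-j}))\leq e^{-(a_\pm-o(1))\LL(|x|)}\,.
\]
So, \eqref{eq:gap} holds, and by Theorem~\ref{thm:all} it suffices to show that $T/B_\alpha^a\to1$ uniformly. The upper bound follows from \eqref{eq:Tbounds}. The lower bound follows from $\Lambda\geq A$ when $b$ stays away from zero, and from $K\leq\Lambda+\ln(C\Lambda)$ in Lemma~\ref{lem:tail} when $b\to0$.
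\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}

In both parts, $\alpha_k:=e^{-k}$ and $k$ is large.

For (i), suppose the isolated endpoint is $1/\mu_0$, and let $Q_k:=\mathrm{Ber}(1-1/k)$. Then $y_{Q_k}\to1/\mu_0>1$. An observation equal to 1 multiplies the wealth of the endpoint atom by $e^{\rho_1}:=1/\mu_0$. It multiplies the wealth of every other support point by at most $e^{\rho_2}$, for some $0<\rho_2<\rho_1$. With probability bounded below, the first $k/\rho_1+C$ observations all equal 1, and then $\tau\leq k/\rho_1+C$. Also with probability bounded below, the first $k/\rho_2$ observations contain exactly one zero, and it occurs before time $k/(2\ln M)$. This ruins the endpoint bet before rejection is possible, and then $\tau\geq k/\rho_2-C$. So, $\tau$ has no deterministic scale.

For (ii), let $F_0$ be a prior with a density as in \eqref{eq:known} and $a=(1,1)$. Define
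\[
x_j:=\exp(-e^{j^2}),\qquad F:=\tfrac12F_0+\sum_{j\geq1}2^{-j-1}\delta_{x_j}\,.
\]
By Corollary~\ref{cor:iff}, $F$ has efficiency 1, and $\ln(1/F(I_\delta(x)))=O(\LL(|x|))$. For $x>0$, the atoms in $(0,3x]$ have total mass at most $2^{-\sqrt{\LL(3x)}}$. Thus, $\ln^2(1/m(3x))\geq c\LL(|x|)$ on both sides of zero, and \eqref{eq:gap} holds with $O$ in place of $o$.

Let $Q_k$ be the Bernoulli law with break-even bet $x_k$. The proof of Corollary~\ref{cor:iff} gives $\lstar T_{\alpha}^{F_0}\sim\lstar T_{\alpha/2}^{F_0}\sim k^2$. Since $F\geq F_0/2$, we have $T\leq T_{\alpha/2}^{F_0}$. Atoms with $j\leq k$ have $\ell(x_j)\leq0$, and the others have $T\ell(x_j)\leq Ck^2x_{k+1}/x_k\to0$. So, the atoms contribute at most 1 to \eqref{eq:T}, which gives $T\geq T_\alpha^{F_0}$. Hence, $\Lambda\sim k^2$.

The increments of $g_n(x_k)$ have mean zero and variance asymptotic to $vx_k^2\sim8\lstar$, and they tend to zero uniformly. For fixed $s\in(0,1)$, the variable $g_{\lfloor sT\rfloor}(x_k)/k$ therefore converges in law to $\mathcal N(0,8s)$. If it exceeds 2, the atom at $x_k$ alone causes rejection. Together with Lemma~\ref{lem:tail} and $K\geq k$, this gives
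\[
0<\liminf_k\Pr\{\tau\leq sT\}\leq\limsup_k\Pr\{\tau\leq sT\}\leq\frac{Cs}{(1-s)^2}\,.
\]
Suppose that $\tau/t_k\to1$ in probability. The lower bound for every $s$ forces $t_k/T\to0$, which contradicts the upper bound for small $s$. Finally, $\tau\leq\tau_{\alpha/2}^{F_0}$, and $\tau_{\alpha/2}^{F_0}/T\to1$ in $L^1$ by \eqref{eq:known}. Thus, $\E\tau/T\leq1-\frac12\Pr\{\tau\leq T/2\}+o(1)$, which proves the last claim.\qed

\end{document}
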